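# Dimension-Free Polynomial Approximation Beyond Mean-Square Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well polynomials approximate smooth functions of a high-dimensional strongly log-concave random vector. A dimension-free Jackson inequality was recently found in $L^2$. We prove one in $L^p$ for every $2<p<\infty$ and every order of smoothness. In particular, a 1-Lipschitz function lies within $C_pk^{-\alpha_p}$ of a polynomial of degree less than $k$, where $\alpha_p>0$ is explicit and tends to $1/2$ as $p\downarrow2$. The main tool is a three-circles inequality in $L^q$, $1<q<2$, for conditional expectations in Gaussian channels with arbitrary log-concave input. As applications, we obtain dimension-free approximation under non-log-concave perturbations, a Wasserstein bound from moment matching, and stretched-exponential approximation of conditional means in $L^p$.

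## 1 Introduction

The Hermite expansion shows that a standard normal vector $X$ in $\mathbb R^n$ satisfies
$$
\inf_{\deg P<k}\ \mathbb E\,|g(X)-P(X)|^2\le\frac1k\,\mathbb E\,|\nabla g(X)|^2. \tag{1}
$$
The dimension does not appear, which is what makes polynomial regression of Lipschitz functions possible in high dimension [1]. Inequality (1) is now known to hold whenever the law of $X$ is 1-strongly log-concave [2].

In this paper, we ask whether any dimension-free rate survives when the error is measured in $L^p$ with $p>2$. Such bounds are needed, for example, to retain a mean-square guarantee after an unbounded change of density. They cannot be read off from (1): even for the Gaussian measure on the line, the $L^2$-optimal polynomials of a function in $L^p$ may diverge in $L^p$ [7].

We answer the question affirmatively in three steps. First, we prove an inequality that carries smallness of a conditional expectation from one noise level to a lower one. Second, we use it to show that a small amount of noise nearly erases any $L^q$ function orthogonal to low-degree polynomials. Finally, we obtain the approximating polynomials by duality.

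### 1.1 Overview of Main Results

Fix $2<p<\infty$ and let $q=p/(p-1)$. Our bounds involve the numbers
$$
\ell=\log(p-1),\quad u=\ell+\min(1,\sqrt\ell),\quad \theta=\frac{u-\ell}{2u},\quad \rho=\frac1{1+e^{-u}},\quad \alpha_p=\frac{\log\rho}{2\log\theta}. \tag{2}
$$
We have $0<\theta<1/2<\rho<1$, so $0<\alpha_p<1/2$. As $p\downarrow2$ we have $\alpha_p=\frac12-O(\sqrt{p-2})$, and as $p\to\infty$ the order of $\alpha_p$ is $1/(p\log\log p)$.

Our main result (Theorem 6) states that every 1-strongly log-concave measure $\mu$, in every dimension, satisfies
$$
\inf_{\deg P<k}\|g-P\|_{L^p(\mu)}\le\left(C_p\sqrt r\,k^{-\alpha_p}\right)^r\|\nabla^rg\|_{L^p(\mu)},\qquad k\ge r\ge1. \tag{3}
$$

To describe the key step, let $X\sim\mu$, let $N$ be an independent standard normal vector, and set
$$
Q_sf(y):=\mathbb E\left[f(X)\mid X+\sqrt sN=y\right].
$$
We prove in Theorem 4 that every log-concave $\mu$ satisfies
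$$
\|Q_{\rho s}f\|_q\le\|f\|_q^{1-\theta}\,\|Q_sf\|_q^{\theta},\qquad s>0. \tag{4}
$$
In $L^2$, such inequalities follow from log-convexity in $s$. Hypercontractivity converts an $L^q$ bound into an $L^2$ bound, but only after noise that is large compared with the spread of $\mu$. We remove this restriction by conditioning on a second, noisier observation. The noise level $s$ is large relative to the resulting posterior, however small $s$ may be.

The optimal exponent in (3) is not determined here. It is at most $1/2$, by the Gaussian case.

### 1.2 Related Literature

Weighted Jackson inequalities on the line are classical in every $L^p$; see the survey [6]. Bizeul and Klartag [1] related dimension-free $L^2$ approximation under log-concave measures to regression. They later announced (1) for strongly log-concave measures (see [4, Appendix A]), and it is proved in [2]. The argument presented in [3, Theorem 40] combines the large-noise behavior of $Q_s$ with the heat-flow calculus of Klartag and Putterman [5]. Our Lemma 1 is this known $L^2$ argument, which we reproduce for completeness. To our knowledge, no dimension-free bound tending to zero was available over this class of measures for any $p>2$.

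On the discrete cube, $L^q$ decay for functions orthogonal to low-degree polynomials was studied by Mendel and Naor [8] and by Eskenazis and Ivanisvili [9]. Their arguments for $q<2$ rest on extending to complex times a semigroup that is diagonal in a polynomial basis. The same method applies to the Gaussian measure, where it gives a better exponent than ours for large $p$. A general strongly log-concave measure comes with no such semigroup.

Conditioning on a Gaussian observation to gain convexity is the idea behind Eldan's stochastic localization [10]. Localization is used for low-degree approximation under Ising models in [11]. In Section 5.3, we approximate a conditional mean through bounds on its derivatives. Alghamdi and Calmon [12] followed this route in one dimension and in $L^2$, for a class of compactly supported inputs. We bound the derivatives by iterating the Poincaré inequality on Appell polynomials, a known device (see, e.g., [13]).

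### 1.3 Paper Organization

Section 2 collects three known facts. The three-circles inequality is proved in Section 3 and the Jackson inequality in Section 4. Section 5 contains the applications.

### 1.4 Notation

We write $\mathscr P_k$ for the real polynomials on $\mathbb R^n$ of degree less than $k$, and
$$
E_{k,p}(g;\mu):=\inf_{P\in\mathscr P_k}\|g-P\|_{L^p(\mu)}.
$$
The notation $f\perp\mathscr P_k$ means that $fP$ integrates to zero for every $P\in\mathscr P_k$. For tensors, $|\cdot|$ is the Hilbert–Schmidt norm. Constants $c_p,C_p>0$ depend only on $p$ and may change between occurrences.

Let $P_s$ denote convolution with $\mathcal N(0,sI)$, and set $\mu_s=\mu*\mathcal N(0,sI)$. We write $Q_s^\mu$ when the input law needs to be specified. Norms of $Q_s^\mu f$ are always taken with respect to $\mu_s$. We have
$$
\int(Q^\mu_sf)\,g\,d\mu_s=\int f\,P_sg\,d\mu,\qquad Q^\mu_{s+t}=Q_t^{\mu_s}Q_s^\mu. \tag{5}
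$$
In particular, $\|Q_sf\|_a$ is non-increasing in $s$ for each $a\ge1$. Since $P_s$ preserves $\mathscr P_k$, the relation $f\perp\mathscr P_k$ under $\mu$ implies $Q_sf\perp\mathscr P_k$ under $\mu_s$.

We couple all noise levels by $Y_s=X+W_s$, where $W$ is a standard Brownian motion independent of $X$. With $\mathcal F_s=\sigma(Y_t:t\ge s)$, we have $\mathbb E[f(X)\mid\mathcal F_s]=Q_sf(Y_s)$.

### 1.5 Assumptions

All reference measures are probability measures with densities. A density $e^{-V}$ is *$\kappa$-strongly log-concave* if $V-\kappa|x|^2/2$ is convex, the value $+\infty$ being allowed. It is *log-concave* if this holds with $\kappa=0$. We use two standard facts.

- If $\mu$ is $\kappa$-strongly log-concave, then $\mu_s$ is $\kappa/(1+\kappa s)$-strongly log-concave [14].
- If $\mu$ is log-concave, then by Bayes' rule the law of $X$ given $Y_s$ is $(1/s)$-strongly log-concave.

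## 2 Basic Properties of Strongly Log-Concave Inputs

Throughout this section, $\nu$ is $\kappa$-strongly log-concave with $\kappa>0$.

**Lemma 1.** *For nonzero $f\in L^2(\nu)$, the quantity $\log\|Q_s^\nu f\|_2$ is a convex function of $\log(1+\kappa s)$ over $s\ge0$. If $f\perp\mathscr P_k$, then*
$$
\|Q_s^\nu f\|_2\le(1+\kappa s)^{-k/2}\|f\|_2.
$$

*Proof.* See Appendix A.1. ∎

The next lemma is Gross's hypercontractivity theorem [15], adapted to the channel.

**Lemma 2.** *If $1+\kappa s=p-1$, then $\|Q_s^\nu f\|_2\le\|f\|_q$ for every $f\in L^q(\nu)$.*

*Proof.* See Appendix A.2. ∎

**Lemma 3.** *For $a\ge2$ and every integrable $C^1$ tensor-valued function $h$,*
$$
\Big\|h-\int h\,d\nu\Big\|_{L^a(\nu)}\le2\sqrt{a/\kappa}\;\|\nabla h\|_{L^a(\nu)}.
$$

*Proof.* See Appendix A.3. ∎

## 3 A Three-Circles Inequality for Conditional Expectations

**Theorem 4.** *Let $\mu$ be log-concave, and let $\rho,\theta$ be as in (2). For every $f\in L^q(\mu)$ and $s>0$,*
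$$
\|Q_{\rho s}f\|_q\le\|f\|_q^{1-\theta}\,\|Q_sf\|_q^\theta.
$$

*Proof.* We first prove an inequality at large noise levels for a strongly log-concave input. We then apply it to posteriors of $\mu$.

Let $\nu$ be $\kappa$-strongly log-concave, let $f\in L^q(\nu)$, and write $R_\tau^\nu:=Q^\nu_{(e^\tau-1)/\kappa}$. The output law at time $\tau$ is $\kappa e^{-\tau}$-strongly log-concave. Passing from time $\tau$ to time $\tau+\ell$ adds noise of variance $(p-2)/(\kappa e^{-\tau})$. Hence Lemma 2 and (5) give
$$
\|R^\nu_{\tau+\ell}f\|_2\le\|R^\nu_\tau f\|_q,\qquad\tau\ge0. \tag{6}
$$
In particular, $R_\ell^\nu f$ is square-integrable. Lemma 1, applied to this function and the output law at time $\ell$, shows that $\tau\mapsto\|R^\nu_\tau f\|_2$ is log-convex on $[\ell,\infty)$.

By (2), $u=(1-\theta)\ell+\theta(\ell+2u)$. Using $q<2$, then log-convexity, and then (6) at $\tau=0$ and $\tau=2u$, we obtain
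$$
\|R^\nu_uf\|_q\le\|R^\nu_uf\|_2\le\|R^\nu_\ell f\|_2^{1-\theta}\|R^\nu_{\ell+2u}f\|_2^{\theta}\le\|f\|_q^{1-\theta}\|R^\nu_{2u}f\|_q^\theta. \tag{7}
$$

Now let $X\sim\mu$, and set $T=s/(1-e^{-2u})$. The law $\nu^y$ of $X$ given $Y_T=y$ is $(1/T)$-strongly log-concave, and $f\in L^q(\nu^y)$. For $\tau>0$, put $t=T(1-e^{-\tau})$ and
$$
Z_t:=\frac{TY_t-tY_T}{T-t}=X+\frac{TW_t-tW_T}{T-t}.
$$
The last fraction is Gaussian and independent of $(X,W_T)$. Its covariance is $\frac{Tt}{T-t}I=T(e^\tau-1)I$. Thus, given $Y_T=y$, the vector $Z_t$ is the output at time $\tau$ of the channel with input law $\nu^y$.

The pairs $(Z_t,Y_T)$ and $(Y_t,Y_T)$ determine each other, so
$$
\mathbb E[f(X)\mid Z_t,Y_T]=\mathbb E[f(X)\mid Y_t,Y_T]=Q_tf(Y_t).
$$
Consequently,
$$
\|R_\tau^{\nu^y}f\|_q^q=\mathbb E\big[\,|Q_tf(Y_t)|^q\,\big|\,Y_T=y\big].
$$
The time $\tau=2u$ corresponds to $t=s$, and $\tau=u$ corresponds to $t=\rho s$. Therefore (7), raised to the power $q$, reads
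$$
\mathbb E\big[|Q_{\rho s}f(Y_{\rho s})|^q\,\big|\,Y_T\big]\le\mathbb E\big[|f(X)|^q\,\big|\,Y_T\big]^{1-\theta}\,\mathbb E\big[|Q_sf(Y_s)|^q\,\big|\,Y_T\big]^{\theta}.
$$
Taking expectations and applying Hölder's inequality completes the proof. ∎

Since $\rho$ and $\theta$ do not depend on $s$, Theorem 4 can be iterated down to arbitrarily small noise. Write $\gamma:=1/(2\alpha_p)>1$, so that $\rho^\gamma=\theta$.

**Corollary 5.** *Let $\mu$ be 1-strongly log-concave, and let $f\in L^q(\mu)$ satisfy $f\perp\mathscr P_k$. With $S=4p$, we have*
$$
\|Q_sf\|_q\le2^{-\theta k(s/S)^\gamma}\|f\|_q,\qquad0<s\le S.
$$

*Proof.* Assume $\|f\|_q=1$. By Lemma 2, $\|Q_{p-2}f\|_2\le1$. The measure $\mu_{p-2}$ is $1/(p-1)$-strongly log-concave, and $Q_{p-2}f\perp\mathscr P_k$ under it. Hence Lemma 1 gives
$$
\|Q_Sf\|_q\le\|Q_Sf\|_2\le\left(\frac{p-1}{1+S}\right)^{k/2}\le2^{-k}.
$$
By Theorem 4 and induction, $\|Q_{\rho^jS}f\|_q\le2^{-k\theta^j}$ for every $j\ge0$.

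Let $j\ge0$ be the least integer with $\rho^jS\le s$. Then $\rho^j\ge\rho s/S$, so $\theta^j\ge\theta(s/S)^\gamma$. The claim follows from $\|Q_sf\|_q\le\|Q_{\rho^jS}f\|_q$. ∎

## 4 A Dimension-Free Jackson Theorem

**Theorem 6.** *Let $\mu$ be 1-strongly log-concave on $\mathbb R^n$, let $2<p<\infty$, and let $k\ge r\ge1$ be integers. If $g\in C^r(\mathbb R^n)$ and its derivatives of orders $0,\dots,r$ belong to $L^p(\mu)$, then*
$$
E_{k,p}(g;\mu)\le\left(C_p\sqrt r\,k^{-\alpha_p}\right)^r\|\nabla^rg\|_{L^p(\mu)}.
$$
*In particular, $E_{k,p}(g;\mu)\le C_pk^{-\alpha_p}$ for every 1-Lipschitz $g$.*

*Proof.* The last assertion follows from the case $r=1$ by mollification. Set $G=\|\nabla^rg\|_p$. By the Hahn–Banach theorem, it suffices to bound $|\mathbb E[f(X)g(X)]|$ when $\|f\|_q\le1$ and $f\perp\mathscr P_k$. We expand $g$ into local polynomials at dyadic noise levels, and pair each term with a smoothed version of $f$.

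**Local polynomials.** For $0<s\le\infty$, let $\pi_s\in\mathscr P_r$ be the polynomial with $\mathcal F_s$-measurable coefficients such that
$$
\mathbb E\left[\nabla^j(g-\pi_s)(X)\mid\mathcal F_s\right]=0,\qquad0\le j<r.
$$
Here $\mathcal F_\infty$ denotes the trivial $\sigma$-algebra. These equations determine the coefficients successively, starting from the top degree.

Put $\lambda_s=2\sqrt{ps}$. Applying Lemma 3 repeatedly to the conditional law of $X$, and then averaging $p$-th powers, gives
$$
\|\nabla^j(g-\pi_s)(X)\|_p\le\lambda_s^{r-j}G,\qquad0\le j\le r. \tag{8}
$$
For $s=\infty$, the same bound holds with $\lambda_1$ in place of $\lambda_s$, because $\mu$ is 1-strongly log-concave.

Let $S=4p$ and $J=\lceil\gamma^{-1}\log_2k\rceil$. Set $s_i=2^{i-J}S$ for $0\le i\le J$, and $s_{J+1}=\infty$. The polynomial $\pi_\infty$ is deterministic and belongs to $\mathscr P_k$, so it is orthogonal to $f$. Thus, with $h_i=\pi_{s_i}-\pi_{s_{i+1}}$,
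$$
\mathbb E[f(X)g(X)]=\mathbb E[f(X)(g-\pi_{s_0})(X)]+\sum_{i=0}^J\mathbb E[f(X)h_i(X)]. \tag{9}
$$
By (8), the first term has absolute value at most $\lambda_{s_0}^rG$.

**One noise level.** Fix $i$, and write $s=s_i$ and $h=h_i$. For $j<r$, define
$$
c_j:=\mathbb E[\nabla^jh(X)\mid\mathcal F_s]=\mathbb E[\nabla^j(g-\pi_{s_{i+1}})(X)\mid\mathcal F_s].
$$
By (8), $\|c_j\|_p\le\lambda_{2s}^{r-j}G$. This includes the case $i=J$, since $2S\ge1$.

Consider $Z=2Y_{s/2}-Y_s$. The vector $Z-X=2W_{s/2}-W_s$ has law $\mathcal N(0,sI)$ and is independent of $X$ and $\mathcal F_s$ jointly. Let $\tilde h=e^{-s\Delta/2}h$, which is a finite sum because $h$ is a polynomial. Then $P_s\tilde h=h$, so
$$
\mathbb E[\nabla^j\tilde h(Z)\mid X,\mathcal F_s]=\nabla^jh(X). \tag{10}
$$
In particular, $\mathbb E[\nabla^j\tilde h(Z)\mid\mathcal F_s]=c_j$. The law of $Z$ given $\mathcal F_s$ is $1/(2s)$-strongly log-concave, so Lemma 3 yields
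$$
\|\nabla^j\tilde h(Z)\|_p\le\|c_j\|_p+\lambda_{2s}\|\nabla^{j+1}\tilde h(Z)\|_p.
$$
Since $\nabla^r\tilde h=0$, it follows that $\|\tilde h(Z)\|_p\le r\lambda_{2s}^rG$.

The variable $\tilde h(Z)$ is $\mathcal F_{s/2}$-measurable. By (10) and Corollary 5,
$$
|\mathbb E[f(X)h(X)]|=\big|\mathbb E[Q_{s/2}f(Y_{s/2})\,\tilde h(Z)]\big|\le r\lambda_{2s}^rG\;2^{-\theta k(s/(2S))^\gamma}. \tag{11}
$$

**Summation.** Our choice of $J$ gives $\frac12k^{-1/\gamma}<2^{-J}\le k^{-1/\gamma}$. Hence
$$
\lambda_{2s_i}\le6p\,2^{i/2}k^{-\alpha_p},\qquad k\left(\frac{s_i}{2S}\right)^\gamma\ge2^{(i-2)\gamma}\ge2^{i-2}-1.
$$
Substituting into (9) and (11), we obtain
$$
|\mathbb E[f(X)g(X)]|\le G\,(6p\,k^{-\alpha_p})^r\Big(1+2r\sum_{i\ge0}2^{ir/2}\,2^{-\theta2^i/4}\Big).
$$
For $x>0$ we have $x^{r/2+1}2^{-\theta x/4}\le(Cr/\theta)^{r/2+1}$ with an absolute constant $C$. Taking $x=2^i$, the last sum is at most $2(Cr/\theta)^{r/2+1}$. The expression in the large parentheses is therefore at most $(C_p\sqrt r)^r$, as required. ∎

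## 5 Applications

Throughout this section, $\mu$ is 1-strongly log-concave.

### 5.1 Measures That Are Not Log-Concave

**Corollary 7.** *Let $\nu=w\mu$ be a probability measure with $w\in L^b(\mu)$ for some $1<b<\infty$. Let $2\le a<\infty$ and $p=ab/(b-1)$. Every 1-Lipschitz $g$ satisfies*
$$
E_{k,a}(g;\nu)\le C_p\|w\|_{L^b(\mu)}^{1/a}\,k^{-\alpha_p}.
$$
*In particular, if $\nu\propto e^F\mu$ for an $L$-Lipschitz function $F$, then for every $\varepsilon>0$,*
$$
E_{k,2}(g;\nu)\le C_{L,\varepsilon}\,k^{-1/2+\varepsilon}.
$$

*Proof.* Hölder's inequality gives $\|g-P\|_{L^a(\nu)}\le\|w\|_b^{1/a}\|g-P\|_{L^p(\mu)}$, so the first claim follows from Theorem 6.

For the second claim, Herbst's bound [16, Section 5.4] gives $\int e^{bF}d\mu\le\exp(b\int F\,d\mu+b^2L^2/2)$. Together with Jensen's inequality, this yields $\|w\|_b\le e^{bL^2/2}$. Take $a=2$, and choose $b$ so large that $\alpha_p\ge1/2-\varepsilon$. ∎

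### 5.2 Distances from Moments

**Corollary 8.** *Let $\nu=w\mu$ be a probability measure with $w\in L^q(\mu)$. If $\nu$ and $\mu$ have the same moments of degree less than $k$, then*
$$
W_1(\mu,\nu)\le C_pk^{-\alpha_p}\|w-1\|_{L^q(\mu)}.
$$

*Proof.* For 1-Lipschitz $g$ and $P\in\mathscr P_k$, we have $\int g\,d(\nu-\mu)=\int(g-P)(w-1)\,d\mu$. Apply Hölder's inequality, Theorem 6, and Kantorovich duality. ∎

**Remark 1.** The corresponding consequence of (1) requires a bound on the $\chi^2$-divergence. Corollary 8 requires only a bound on the Rényi divergence of some order greater than one.

### 5.3 Conditional Means

**Corollary 9.** *Let $X\sim\mu$, $Y=X+N$, and $\varphi\in L^p(\mu)$. For every $k\ge1$,*
$$
\inf_{P\in\mathscr P_k}\big\|\mathbb E[\varphi(X)\mid Y]-P(Y)\big\|_p\le\exp\left(1-c_pk^{2\alpha_p/3}\right)\|\varphi(X)\|_p.
$$

*Proof.* Let $g=Q_1\varphi$. Fix $y$, and let $\nu^y$ be the law of $X$ given $Y=y$. Define symmetric tensor-valued polynomials $A_r$ by the Taylor expansion
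$$
\frac{e^{z\cdot x}}{\int e^{z\cdot x'}d\nu^y(x')}=\sum_{r\ge0}\frac1{r!}\langle A_r(x),z^{\otimes r}\rangle.
$$
The left side is $d\nu^{y+z}/d\nu^y$, so $\nabla^rg(y)=\int\varphi A_r\,d\nu^y$.

Differentiating the expansion $j$ times in $x$ and integrating against $\nu^y$ gives $z^{\otimes j}$. Hence, for a symmetric tensor $T$ of order $r$, all derivatives of $\langle A_r,T\rangle$ of order less than $r$ have mean zero. Its $r$-th derivative is the constant $r!\,T$. By Lemma 3,
$$
\|\langle A_r,T\rangle\|_{L^2(\nu^y)}\le3^rr!\,|T|.
$$
The Cauchy–Schwarz inequality now gives $|\nabla^rg(y)|\le3^rr!\,\|\varphi\|_{L^2(\nu^y)}$, and so $\|\nabla^rg(Y)\|_p\le3^rr!\,\|\varphi(X)\|_p$.

The law of $Y/\sqrt2$ is 1-strongly log-concave. By Theorem 6, the approximation error is at most $(C_pr^{3/2}k^{-\alpha_p})^r\|\varphi(X)\|_p$ for $1\le r\le k$, where we may assume $C_p\ge1$. Choose $r=\lfloor(k^{\alpha_p}/(eC_p))^{2/3}\rfloor$. The error is then at most $e^{-r}\|\varphi(X)\|_p$; if $r=0$, this bound is attained with $P=0$. ∎

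## Appendix A: Proofs of Section 2

### A.1 Proof of Lemma 1

By scaling, assume $\kappa=1$. Suppose first that $f$ is bounded and compactly supported. Write $e^{-V_s}$ for the density of $\nu_s$, and set
$$
f_s=Q^\nu_sf,\qquad L_s=\Delta-\nabla V_s\cdot\nabla,\qquad F(s)=\int f_s^2\,d\nu_s,\qquad D(s)=\int|\nabla f_s|^2\,d\nu_s.
$$
For such $f$ and $s>0$, Klartag and Putterman [5, Section 2] prove that $F'=-D=\int f_sL_sf_s\,d\nu_s$ and
$$
D'=-\int(L_sf_s)^2\,d\nu_s-\int\langle\nabla^2V_s\,\nabla f_s,\nabla f_s\rangle\,d\nu_s.
$$
The Cauchy–Schwarz inequality and $\nabla^2V_s\succeq I/(1+s)$ give $D'\le-D^2/F-D/(1+s)$. Thus $(1+s)D/F$ is non-increasing, which says that $\log F$ is convex in $\log(1+s)$. Convexity extends to $s=0$ because $F(s)\le F(0)$.

Suppose also that $f\perp\mathscr P_k$. Put $\varepsilon=s^{-1/2}\le1$ and
$$
B_f=\int f(x)\,e^{\varepsilon N\cdot x-\varepsilon^2|x|^2/2}\,d\nu(x).
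$$
Then $F(s)=\mathbb E[B_f^2/B_1]$. The $j$-th derivative of the exponential at $\varepsilon=0$ is a polynomial of degree $j$ in $x$. Taylor's theorem therefore gives $|B_f|\le C\varepsilon^k(1+|N|)^ke^{C|N|}$, while Jensen's inequality gives $B_1\ge e^{-C(1+|N|)}$. Here $C$ may depend on $f,\nu,k$, but not on $s$.

Hence $F(s)=O(s^{-k})$. The convex function $\tau\mapsto\log F(e^\tau-1)+k\tau$ is then bounded above on $[0,\infty)$, so it is non-increasing. This proves the decay bound.

Bounded compactly supported functions are dense in $L^2(\nu)$. Their intersection with the closed subspace $\mathscr P_k^\perp$ is dense in it, because that subspace has finite codimension. As $Q_s^\nu$ is a contraction, both assertions extend by continuity. ∎

### A.2 Proof of Lemma 2

By (5), it suffices to prove $\|P_sg\|_{L^p(\nu)}\le\|g\|_{L^2(\nu_s)}$. By positivity and density, we may assume that $g$ is smooth, bounded away from zero, and constant outside a compact set.

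For $0\le t\le s$, put
$$
g_t=P_{s-t}g,\qquad\kappa_t=\frac{\kappa}{1+\kappa t},\qquad a=a(t)=1+\frac{1+\kappa s}{1+\kappa t},\qquad\Phi(t)=\|g_t\|_{L^{a}(\nu_t)}.
$$
Then $a'=-(a-1)\kappa_t$. The heat equation and integration by parts give
$$
a\Phi^{a-1}\Phi'=\frac{a'}a\operatorname{Ent}_{\nu_t}(g_t^a)+\frac{a(a-1)}2\int g_t^{a-2}|\nabla g_t|^2\,d\nu_t.
$$
The Bakry–Émery inequality [16] states that $\operatorname{Ent}_{\nu_t}(h^2)\le(2/\kappa_t)\int|\nabla h|^2d\nu_t$. With $h=g_t^{a/2}$, it shows that $\Phi'\ge0$. Since $a(0)=p$ and $a(s)=2$, the inequality $\Phi(0)\le\Phi(s)$ is the claim. ∎

### A.3 Proof of Lemma 3

By Caffarelli's theorem [17], $\nu$ is the law of $T(N)$ for a $\kappa^{-1/2}$-Lipschitz map $T$. Set $H=h\circ T$, and let $N'$ be an independent copy of $N$. Pisier's inequality [18] states that
$$
\|H(N)-\mathbb EH(N)\|_a\le\frac\pi2\,\|DH(N)N'\|_a.
$$
For a fixed matrix $M$, the singular value decomposition and the triangle inequality in $L^{a/2}$ give $\|MN'\|_a\le\sqrt a\,|M|$. Finally, $|DH|\le\kappa^{-1/2}|\nabla h|\circ T$ almost everywhere. ∎
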